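\documentclass[a4paper,eqsecnum,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\la}{\Lambda}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\order}[1]{${\mathcal O}(#1)$}
\newcommand{\xv}{\bm{x}}
\newcommand{\yv}{\bm{y}}
\newcommand{\zv}{\bm{z}}
\newcommand{\pv}{\bm{p}}
\newcommand{\Dv}{\bm{D}}
\newcommand{\lv}{\bm{\ell}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Confinement with any number of partons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous solution of Gauss' constraint in temporal gauge gives the Fock states of QCD an instantaneous \order{\alpha_s^0} potential $V$ with a scale $\la$. It has been evaluated for states of up to four partons. We prove that it confines color in every Fock state. If a slab of width $d$ separates a cluster with non-zero triality from the rest of an $n$-parton color singlet, then $V\geq\la^2d/[46(6+\log_2 n)]$, whatever the positions and color couplings of the partons.

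\vspace{.1cm}

With positive kinetic energies, every state of $n$ partons has an energy of at least $\la\sqrt n$, even for massless quarks. The lowest order Hamiltonian thus has a mass gap, and only finitely many Fock sectors reach below a given energy.

\vspace{.1cm}

We determine the lowest energy of static quarks at a large distance $R$ when any number of gluons is allowed. It is $\la(\la R)^{3/5+o(1)}$, for both $q\bar q$ and $qqq$. Gluons cannot screen the quarks, but they reduce the linear rise of the valence state to the power $3/5$. The bounds hold for three colors and cover all color singlet wave functions.
\end{abstract}

\maketitle

\tableofcontents

\parindent 0cm
\parskip .2cm

\section{Introduction \label{sI}}

Heavy quarks attract each other with a force that stays constant at large distances. The level spacings of quarkonia are reproduced by the Cornell potential \cite{Eichten},
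\begin{align} \label{eI1}
V(r)=\la^2 r-C_F\frac{\alpha_s}{r} \hspace{2cm} C_F=\frac43
\end{align}
Hoyer \cite{Hoyer18} obtained the linear term from a boundary condition on Gauss' constraint in temporal gauge. The longitudinal electric field of a color singlet state is given a sourceless component, whose energy density is the same for all states. This assigns an \order{\alpha_s^0} potential to each Fock state, and is proposed as the starting point of a perturbative expansion for hadrons.

The potential was calculated in \cite{Hoyer18} for the $q\bar q$, $gg$, $q\bar qg$ and $qqq$ states, and found to confine them. Each of these has a unique color singlet wave function. The $q\bar q\,q\bar q$ state, which has two, was added in \cite{Hoyer21} and turned out to be unconfined. Later accounts \cite{Hoyer23,Hoyer24,Hoyer26} prescribe the same rule for all Fock states, and \cite{Hoyer23} states that it gives confining potentials in general. We know of no proof, nor of any bound for states with many partons.

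Such bounds are needed. Gluons are massless and higher orders bring in arbitrarily many of them. For $n$ partons the potential is a matrix whose dimension grows exponentially with $n$, built from attractive as well as repulsive terms. It depends only on the total color dipole moment. With abelian charges this would not confine, since the dipole moment due to an isolated charge can be canceled by neutral pairs placed elsewhere.

We show that this cancellation is impossible for color SU(3). If a cluster with non-zero triality is separated from the remaining partons by a slab of width $d$, every eigenvalue of the potential obeys
\begin{align} \label{eI2}
V\geq\frac{\la^2 d}{46\,(6+\log_2 n)}
\end{align}
For given $n$ the lowest eigenvalue stays bounded if and only if the partons can be divided into color singlets of bounded size. When the (positive) kinetic energy $K$ of the partons is added,
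\begin{align} \label{eI3}
H=K+V\geq\la\sqrt n
\end{align}

We then consider a static $q\bar q$ or $qqq$ system of diameter $R$, accompanied by $n$ gluons. Let $V_n(R)$ be the lowest eigenvalue of $V$, minimized over the gluon positions. Let $E(R)$ be the lowest energy of $H$, minimized over $n$. Upper and lower bounds with matching exponents give, for large $n$ and large $\la R$ respectively,
\begin{align} \label{eI4}
V_n(R)=\la^2R\;n^{-1/2+o(1)} \hspace{2cm} E(R)=\la\,(\la R)^{3/5+o(1)}
\end{align}
The quarks thus remain confined in the full gluon Fock space. However, the linear potential of \eq{eI1} does not describe the ground state at asymptotic distances.

The upper bounds in \eq{eI4} are given by gluon chains, which are familiar from the model of Greensite and Thorn \cite{GT}. As 't~Hooft has pointed out \cite{tHooft}, chains do not span the Fock space. Our main task is to show that no other state does substantially better. We use the twist operator of Lieb, Schultz and Mattis \cite{LSM,AL}. A singlet with a small dipole moment is nearly invariant under a twist, and exactly invariant under global color rotations. Products of the two generate position dependent rotations, much as in quantum signal processing \cite{LYC,Haah}. Hence the state is nearly invariant under local color rotations, which excludes isolated charges. Repeating this argument on a sequence of length scales gives the exponents in \eq{eI4}.

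The potential and the bound \eq{eI2} are derived in section \ref{sII}, and the mass gap in section \ref{sIII}. Section \ref{sIV} treats static quarks and section \ref{sV} is a summary. Two constructions of color rotations are given in the appendices. Throughout, $C$ denotes a positive numerical constant whose value may change between occurrences.

\section{Potential energy of a general Fock state \label{sII}}

\subsection{The color dipole operator \label{sIIA}}

The solution of Gauss' constraint considered in \cite{Hoyer18} is
\begin{align} \label{eII1}
\bm{E}_{L,a}(\xv)=-\bm\nabla_x\int d\yv\Big[\kappa\,\xv\cdot\yv+\frac{g}{4\pi|\xv-\yv|}\Big]\mE_a(\yv)
\end{align}
where $\mE_a$ is the color charge density. Apart from the \order{\alpha_s} Coulomb term its field energy is
\begin{align} \label{eII2}
\Big[\tfrac12\kappa^2{\textstyle\int}d\xv+g\kappa\Big]\,h \hspace{2cm} h=\int d\yv\,d\zv\;\yv\cdot\zv\,\mE_a(\yv)\mE_a(\zv)
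\end{align}
As in \cite{Hoyer18} the partons act as point charges, $\mE_a(\yv)=\sum_i\delta(\yv-\xv_i)T_i^a$. Here $T_i^a$ is the generator in the representation $\bm 3$, $\bar{\bm 3}$ or $\bm 8$ of parton $i$. Thus $h$ is the square of the color dipole operator,
\begin{align} \label{eII3}
h=\sum_a\Dv^a\cdot\Dv^a \hspace{2cm} \Dv^a=\sum_{i=1}^n\xv_i\,T_i^a
\end{align}
It commutes with global color rotations. On singlets $\sum_iT_i^a=0$, so that $h=-\sum_{i<j}(\xv_i-\xv_j)^2\,T_i^aT_j^a$.

The normalization $\kappa$ is fixed for each eigenstate of $h$ by the universal energy density, $\frac12\kappa^2h=\la^4/(2g^2C_F)$. After the volume term is subtracted there remains the potential $g\kappa h$,
\begin{align} \label{eII4}
V=\la^2\sqrt{h/C_F}
\end{align}
This is a matrix in the space of color singlets. It reduces to the potentials of \cite{Hoyer18} for $q\bar q$, $gg$, $q\bar qg$ and $qqq$.

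We shall need only one color direction,
\begin{align} \label{eII5}
Y=\tfrac13\,\diag(2,-1,-1) \hspace{2cm} \Dv^Y=\sum_i\xv_i\,Y_i
\end{align}
The eigenvalues of $Y_i$ are $\pm(\frac23,-\frac13,-\frac13)$ for quarks and antiquarks. For gluons they are $+1$ (twice), $-1$ (twice) and $0$ (four times). Writing $Y=y_aT^a$ we have $\sum_ay_a^2=4/3$. A Haar average over global rotations $U[c]$, $c\in$ SU(3), distributes this equally over the eight directions,
\begin{align} \label{eII6}
\int dc\;U[c]\,|\Dv^Y|^2\,U[c]^{-1}=\tfrac16\,h
\end{align}

\subsection{Local color rotations from a twist \label{sIIB}}

For a function $u(z)$ with values in SU(3), let $U[u]$ rotate the color of each parton $i$ by $u(z_i)$. Then $U[uu']=U[u]U[u']$. The adjoint representatives of two matrices differ in norm by at most twice as much as the matrices do, so
\begin{align} \label{eII7}
\nrm{U[u]-U[u']}\leq 2n\max_i\nrm{u(z_i)-u'(z_i)}
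\end{align}
Given a real function $\theta(z)$ we define the \textit{twist}
\begin{align} \label{eII8}
W=U[w(\theta(z))] \hspace{2cm} w(\theta)=e^{i\theta Y}
\end{align}
For $\theta=2\pi z/L$ it is $W=\exp(2\pi iD_z^Y/L)$. According to \eq{eII6} a singlet $\Psi$ then satisfies
\begin{align} \label{eII9}
\nrm{(W-1)\Psi}^2\leq\Big(\frac{2\pi}{L}\Big)^2\nrm{D_z^Y\Psi}^2\leq\Big(\frac{2\pi}{L}\Big)^2\frac{\ev{h}}{6}
\end{align}
where $\ev{h}\equiv\ev{\Psi,h\Psi}$.

We call $v(\theta)=c_0\,w(\theta)^{\pm1}c_1\cdots w(\theta)^{\pm1}c_t$, with constant $c_j\in$ SU(3), a \textit{word} of length $t$. Unitary operators obey $\nrm{(U_1U_2-1)\Psi}\leq\nrm{(U_1-1)\Psi}+\nrm{(U_2-1)\Psi}$, and the constants leave a singlet unchanged. Hence, for any $\theta(z)$ and any singlet $\Psi$,
\begin{align} \label{eII10}
\nrm{(U[v(\theta(z))]-1)\Psi}\leq t\,\nrm{(W-1)\Psi}
\end{align}

Words can approximate smooth rotations. Let $F(\theta)$ be complex and $2\pi$-periodic, with $|F|\leq1$ and a $k$'th derivative bounded by $b^k$, where $b\geq1$. We show in appendix \ref{A} that there is a word $v$ with
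\begin{align} \label{eII11}
t\leq30\,b \hspace{1.5cm} \nrm{v(\theta)-\diag(F,F^*,1)}\leq2^{2-k}\ \ \text{ wherever }|F(\theta)|=1
\end{align}
Suitable functions are obtained by averaging $k$ times over a centered window of width $\epsilon$. Each derivative turns one of the averages into a difference quotient. If the original function is bounded by 1, the $j$'th derivative of the result is therefore bounded by $(2/\epsilon)^j$ for $j\leq k$.

\subsection{Confinement of charged clusters \label{sIIC}}

The triality $\tau$ of a set $A$ of partons is its number of quarks minus antiquarks, modulo 3. We call $A$ \textit{charged} if $\tau\neq0$ or if $A$ is a single gluon. Consider fixed positions, such that a charged set satisfies
\begin{align} \label{eII12}
|z_i-z_j|\geq d>0 \hspace{1cm}\text{for all } i\in A,\ j\notin A
\end{align}
along some axis. This includes the case of a separating slab. Choose $L=d+\max_{i,j}|z_i-z_j|$, so that \eq{eII12} also holds for distances modulo $L$, and let $\theta=2\pi z/L$.

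Take the periodic function which equals $\omega=e^{2\pi i/3}$ within a distance $d/2$ of the points $z_i$, $i\in A$, and equals 1 elsewhere. Average it $k=\lceil\log_2n\rceil+5$ times over a window of width $d/k$. The resulting $F$ equals $\omega$ at the partons in $A$ and 1 at the others. As a function of $\theta$ it satisfies the conditions for \eq{eII11} with $b=kL/(\pi d)$.

Suppose first that $\tau\neq0$. The rotation
\begin{align} \label{eII13}
u=\diag(F,F^*,1)\,\diag(1,F^*,F)
\end{align}
is the center element $\omega$ on $A$ and the identity on the other partons, so $U[u]=\omega^\tau$. Both factors are of the form \eq{eII11}, up to conjugation by a constant. There is thus a word $v$ of length at most $60b$ for which \eq{eII7} gives $\nrm{U[v]-U[u]}\leq2n\,2^{3-k}\leq\frac12$. Since $|\omega^\tau-1|=\sqrt3$, any normalized singlet satisfies, by \eq{eII9} and \eq{eII10},
\begin{align} \label{eII14}
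\sqrt3-\tfrac12\leq60\,b\;\frac{2\pi}{L}\sqrt{\frac{\ev h}{6}}=\frac{40\sqrt2\,k}{d}\,\frac{\nrm{V\Psi}}{\la^2}
\end{align}
The size $L$ of the system has dropped out. Every eigenvalue of $V$ exceeds $\la^2d/(46k)$, which proves \eq{eI2}.

If $A$ is a single gluon we keep only the first factor in \eq{eII13}. By Schur's lemma each parton of a singlet has a color density matrix proportional to unity. Thus $\ev{U[u]}$ is the adjoint character of $\diag(\omega,\omega^*,1)$ divided by 8, which is $-1/8$. It follows that $\nrm{(U[u]-1)\Psi}=3/2$. The lhs.\ of \eq{eII14} becomes $\frac32-\frac14$ and the rhs.\ is halved, so \eq{eI2} holds also in this case.

\subsection{Configurations with bounded potential \label{sIID}}

For arbitrary positions let $d_*$ be the largest distance, in three dimensions, between a charged set and its complement. The lowest eigenvalue $V_{min}$ of the potential satisfies
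\begin{align} \label{eII15}
\frac{\la^2d_*}{23\,n^2(6+\log_2n)}\leq V_{min}\leq\tfrac32\,n^2\la^2d_*
\end{align}
For the lower bound, project on a random axis. A given vector is shortened to less than a fraction $2/n^2$ of its length with probability $2/n^2$. At most $n^2/4$ vectors join the set to its complement. Hence some axis satisfies \eq{eII12} with $d=2d_*/n^2$.

For the upper bound, link all pairs of partons whose distance is at most $d_*$. By the definition of $d_*$ no connected component is charged. Each component can then form a singlet. Indeed, its quarks can be grouped into $q\bar q$, $qqq$ and $\bar q\bar q\bar q$, each of which contains both $\bm1$ and $\bm8$, while any non-empty set of gluons contains $\bm8$. In the product of these singlets each $\xv_i$ in \eq{eII3} may be measured from a fixed parton of its own component, which is at most $nd_*$ away. With $T_i^aT_i^a\leq3$ the triangle inequality gives $\sqrt{\ev h}\leq\sqrt3\,n^2d_*$, and \eq{eII15} follows.

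Thus, for given $n$, a bounded $V_{min}$ implies that the partons can be grouped into singlets of bounded size. Conversely, for such a grouping the product state has a bounded $\ev h$. The four states of \cite{Hoyer18} are confined because they contain no smaller singlets, whereas $q\bar q\,q\bar q$ can separate into two mesons \cite{Hoyer21}.

\section{The mass gap \label{sIII}}

\subsection{The Hamiltonian \label{sIIIA}}

The number of partons is conserved at \order{\alpha_s^0}. In each Fock sector we consider
\begin{align} \label{eIII1}
H=K+V \hspace{2cm} K=\sum_{i=1}^n\sqrt{\pv_i^2+m_i^2}\geq\sum_{i=1}^n|\pv_i|
\end{align}
From here on $n$ counts the moving partons. Static quarks may be present in addition, and contribute only to $V$.

The relativistic bound state equations of \cite{Hoyer18} also keep components of negative kinetic energy ($Z$-diagrams). These are omitted in \eq{eIII1}, so that the energy is bounded from below. Our results on $V$ alone do not depend on this choice.

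Physical wave functions have positive energy spinors, transverse gluon polarizations and Bose or Fermi symmetry. We derive the lower bounds on $\ev H$ for all square integrable singlet wave functions, without these restrictions. They then hold on the physical subspace. The trial states used for upper bounds on $\ev H$ will be physical.

\subsection{Lower bound for $n$ partons \label{sIIIB}}

The square root is operator concave. Applied to the average \eq{eII6} this gives, for singlets,
\begin{align} \label{eIII2}
\ev V\geq\la^2\sqrt{6/C_F}\;\ev{|\Dv^Y|}=\frac{3}{\sqrt2}\,\la^2\,\ev{|\Dv^Y|}
\end{align}
Both $K$ and $\Dv^Y$ commute with all $Y_i$. Consider the subspace where the $Y_i$ have eigenvalues $y_i$, and define
\begin{align} \label{eIII3}
\bm P=\sum_{i=1}^n\mathrm{sgn}(y_i)\,\pv_i \hspace{2cm} S=\sum_{i=1}^n|y_i|
\end{align}
The triangle inequality gives $K\geq|\bm P|$. For $S>0$ the vector $\Dv^Y/S$ is canonically conjugate to $\bm P$. Kato's inequality in three dimensions, $|\pv|\geq2/(\pi|\xv|)$ \cite{Herbst}, then implies
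\begin{align} \label{eIII4}
K+\frac{3}{\sqrt2}\la^2|\Dv^Y|\geq\frac{2S}{\pi|\Dv^Y|}+\frac{3}{\sqrt2}\la^2|\Dv^Y|\geq2\la\sqrt{\frac{3\sqrt2\,S}{\pi}}
\end{align}
The final bound holds trivially when $S=0$.

Since $S\leq n$ we have $\sqrt S\geq S/\sqrt n$. All colors of a parton are equally probable in a singlet, so $\ev{|Y_i|}=4/9$ for quarks and antiquarks and $1/2$ for gluons. Thus $\ev{\sqrt S}\geq\frac49\sqrt n$ for a normalized singlet, and
\begin{align} \label{eIII5}
\ev H\geq\la\sqrt{\frac{64\sqrt2}{27\pi}\;n}\;\geq\la\sqrt n
\end{align}
This is \eq{eI3}. A state of energy $E$ has at most $E^2/\la^2$ partons, and soft gluons cannot accumulate.

\section{Static quarks with any number of gluons \label{sIV}}

We now consider a static $q\bar q$ pair at distance $R$, or three static quarks whose largest distance is $R$. We refer to them as the sources. The $n$ moving partons are gluons. Light quark pairs are excluded, since they would screen the sources.

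\subsection{Upper bounds from gluon chains \label{sIVA}}

Order the partons along a path which begins and ends at a source, and label them $j=0,1,\ldots$ For $qqq$ the path has two legs, which meet at the third quark. Couple the colors successively, such that partons $0,\ldots,j$ form a triplet or an antitriplet and the last source completes the singlet. This is possible since $\bm3\otimes\bm8\supset\bm3$, $\bm3\otimes\bm3\supset\bar{\bm3}$ and $\bar{\bm3}\otimes\bm8\supset\bar{\bm3}$.

Let $Q_j^a=T_0^a+\ldots+T_j^a$ be the flux through the link $\lv_j=\xv_{j+1}-\xv_j$. Summing by parts, $\Dv^a=-\sum_j\lv_jQ_j^a$ on singlets. By the Wigner--Eckart theorem $Q_{j-1}^a$ acts as $f_jQ_j^a$ between states of the (anti)triplet of partons $0,\ldots,j$. Squaring $T_j^a=Q_j^a-Q_{j-1}^a$ gives $f_j=1-T_j^aT_j^a/(2C_F)$. This is $-1/8$ for a gluon and $1/2$ for the middle quark. By iteration,
\begin{align} \label{eIV1}
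\ev{Q_j^aQ_l^a}=C_F\,f_{j+1}\cdots f_l\ \ \ (j\leq l) \hspace{1.5cm}
\ev h=\sum_{j,l}\lv_j\cdot\lv_l\,\ev{Q_j^aQ_l^a}\leq3C_F\sum_j\lv_j^2
\end{align}
The inequality follows from $|f_j|\leq\frac12$. The link lengths thus add in quadrature in $V$. Spacing the gluons evenly gives
\begin{align} \label{eIV2}
V_n(R)\leq\frac{C\la^2R}{\sqrt{n+1}}
\end{align}
For $q\bar q$ we may take $C=1$, since $\sum_l(-1/8)^{|j-l|}\leq1$. With one gluon at the midpoint \eq{eIV1} gives $h=7R^2/12$, in agreement with the $q\bar qg$ potential of \cite{Hoyer18}.

To include the kinetic energy, place the gluons at intervals $\delta=R/X$ along the path, with $X\geq1$. For $qqq$, shift those on the second leg by $\delta$ out of a plane containing the sources. Give each gluon the same smooth, divergence free wave packet, scaled to fit in a ball of diameter $\delta$. The packets are disjoint, so Bose symmetrization changes neither $\ev K$ nor $\ev V$.

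There are at most $2X$ gluons, each with kinetic energy $C/\delta$, and all links are shorter than $3\delta$. Using $\ev{\sqrt h}\leq\sqrt{\ev h}$,
\begin{align} \label{eIV3}
E(R)\leq C\Big(\frac{X^2}{R}+\frac{\la^2R}{\sqrt X}\Big)
\end{align}
The two terms are equal at $X=(\la R)^{4/5}$, where $E(R)\leq C\la(\la R)^{3/5}$.

\subsection{Twists in a slab \label{sIVB}}

The bound \eq{eI2} is sensitive only to the largest gap between the sources, which may be as small as $R/n$. To match \eq{eIV2} and \eq{eIV3} we must show that the contributions of many slabs add up.

Choose the $z$-axis such that one source has $\frac34R\leq z\leq R$ and the others have $|z|\leq\frac14R$. For $q\bar q$ we take $z=0$ and $z=R$. For $qqq$ we let the longest side run from $z=-\frac14R$ to $z=\frac34R$, with the third quark projecting on its first half.

Let $k=\lceil\log_2(n+3)\rceil+11$. Take the function of $s$ which is 0 for $s<\frac18$, equals $s$ for $\frac18\leq s\leq\frac78$, and is 1 for $s>\frac78$. Averaging it $k$ times over a window of width $1/(4k)$ gives a non-decreasing function $\chi$. It vanishes for $s\leq0$, equals 1 for $s\geq1$, and satisfies
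\begin{align} \label{eIV4}
\chi(s)=s\ \ \ (\tfrac14\leq s\leq\tfrac34) \hspace{1.2cm} \chi(1-s)=1-\chi(s) \hspace{1.2cm} |\chi^{(j)}|\leq(8k)^j\ \ \ (j\leq k)
\end{align}
To an interval $I=[z_I,z_I+\ell]\subset[\frac14R,\frac34R]$ we assign the profile $\phi_I(z)=\chi((z-z_I)/\ell)$ for $0\leq z\leq R$. It is continued by $\phi_I(z+R)=\phi_I(z)+1$. The full interval $I=[0,R]$ is instead given the profile $\phi_I=z/R$. In either case we define
\begin{align} \label{eIV5}
W_I=U[w(2\pi\phi_I)] \hspace{2cm} \Delta_I(\Psi)=\tfrac14\nrm{(W_I-1)\Psi}^2
\end{align}

The matrix $w(2\pi)=\omega^*$ belongs to the center. For $I\subset[\frac14R,\frac34R]$ the twist $W_I$ therefore acts on a gluon only if it lies in the slab $z\in I$ or in one of its periodic images. One source has $\phi_I=1$ and the others have $\phi_I=0$. The sources thus contribute just a factor $\omega^{\pm1}$ to $W_I$.

We use a hierarchy of intervals with levels $j=0,\ldots,J$ and lengths
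\begin{align} \label{eIV6}
\ell_0=\delta \hspace{1.5cm} \ell_{j+1}=6\mu_j\ell_j \hspace{1.5cm} \ell_J=R
\end{align}
The numbers $\mu_j\geq8$ will be chosen below. The only interval of level $J$ is $[0,R]$. The middle half of an interval of level $j+1$ has room for $2M+1$ consecutive intervals of length $\ell_j$, where $M=\lceil\mu_j\rceil$. The second, fourth, \ldots\ of these are its $M$ \textit{children}, of level $j$. The others are \textit{gaps}. Intervals of level 0 are called \textit{cells}.

\subsection{A single cell \label{sIVC}}

Let $I$ be a cell. The projector $\Pi_I$ acts on the $z$-dependence of one gluon. On $I$ and on each of its images it replaces the wave function by its mean over that interval, and elsewhere it leaves the wave function unchanged. Let $P_I$ be the product of $\Pi_I$ over all gluons. For an interval $I$ of any level we define the number of excited cells,
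\begin{align} \label{eIV7}
\mN_I=\sum_{\text{cells }I'\subset I}(1-P_{I'}) \hspace{2cm} \mN\equiv\mN_{[0,R]}
\end{align}

Excited cells cost gluons and kinetic energy,
\begin{align} \label{eIV8}
\mN\leq n \hspace{2cm} \mN\leq\pi\delta\,K
\end{align}
To see this, note that $1-P_I$ is at most the sum of $1-\Pi_I$ over the gluons. For one gluon the projectors $1-\Pi_I$ of different cells are orthogonal, which gives the first inequality. The second follows from the integral representation of $|p_z|$ \cite{LiebLoss}, when we keep only those $z,z'$ which lie in the same cell or image:
\begin{align} \label{eIV9}
\ev{f,|p_z|f}=\frac{1}{2\pi}\int dz\,dz'\,\frac{|f(z)-f(z')|^2}{(z-z')^2}\geq\frac{1}{\pi\delta}\sum_{\text{cells }I}\nrm{(1-\Pi_I)f}^2
\end{align}

A state in which a cell is not excited cannot be invariant under the twist of that cell. The mean of $\exp[2\pi iy\chi(s)]$ over $0\leq s\leq1$ is real for $y=0,\pm1$, due to the symmetry of $\chi$ in \eq{eIV4}. Hence $P_IW_IP_I$ equals $\omega^{\pm1}$ times a Hermitian operator of norm at most 1. Since $\mathrm{Re}\,\omega=-\frac12$ we get $\nrm{(W_I-1)P_I\Psi}\geq\nrm{P_I\Psi}$. Consequently $\nrm{P_I\Psi}\leq\nrm{(W_I-1)\Psi}+2\nrm{(1-P_I)\Psi}$, and
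\begin{align} \label{eIV10}
\nrm\Psi^2\leq8\,\Delta_I(\Psi)+9\,\ev{\mN_I} \hspace{2cm}\text{for a cell } I
\end{align}

\subsection{From one level to the next \label{sIVD}}

Assume that all intervals $B$ of level $j$ and all singlets $\Psi$ satisfy
\begin{align} \label{eIV11}
\nrm\Psi^2\leq\mu_j\,\Delta_B(\Psi)+\ev{\mN_B}/\nu_j
\end{align}
By \eq{eIV10} this is true for $j=0$, with $\nu_0=1/9$ and any $\mu_0\geq8$. We derive the corresponding inequality for an interval $I$ of level $j+1$. Below $B$ runs over the $M$ children of $I$, and $\mu=\mu_j$, $\nu=\nu_j$.

Define for each child
\begin{align} \label{eIV12}
A_B=\int dc\;U[c]\Big(\tfrac12+\tfrac14W_B+\tfrac14W_B^\dag\Big)U[c]^{-1} \hspace{1.5cm} G_B=\Big(1+\frac{\mN_B}{\mu\nu}\Big)^{-1/2}
\end{align}
These operators lie between 0 and 1. They commute with global rotations and thus preserve the space of singlets, on which $\ev{1-A_B}=\Delta_B(\Psi)$. Operators which belong to different children commute. This is because they are built from one-gluon operators which act within disjoint sets of slabs and equal unity outside them. We denote $A=\prod_BA_B$ and $G=\prod_BG_B$.

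\subsubsection{The contributions of the children multiply}

For a singlet $\Psi$ let $\Phi=G_B\Psi$. Applying \eq{eIV11} to $\Phi$,
\begin{align} \label{eIV13}
\nrm\Psi^2-\ev{\Phi,A_B\Phi}=\Delta_B(\Phi)+\frac{\ev{\Phi,\mN_B\Phi}}{\mu\nu}\geq\frac{\nrm\Phi^2}{\mu}\geq\frac{\ev{\Phi,A_B\Phi}}{\mu}
\end{align}
Thus $\nrm{G_BA_BG_B}\leq(1+1/\mu)^{-1}$ on singlets. Taking the product over the $M\geq\mu$ children,
\begin{align} \label{eIV14}
\nrm{A^{1/2}G}^2=\nrm{GAG}\leq(1+1/\mu)^{-M}\leq\tfrac12
\end{align}
A normalized singlet therefore satisfies
\begin{align} \label{eIV15}
1-\frac{1}{\sqrt2}\leq\nrm{(1-A^{1/2}G)\Psi}\leq\nrm{(1-A^{1/2})\Psi}+\nrm{(1-G)\Psi}
\end{align}
Squaring, and using $(1-x)^2\leq1-x^2$ for $0\leq x\leq1$,
\begin{align} \label{eIV16}
\ev{1-A}+\ev{1-G^2}\geq\tfrac12\big(1-1/\sqrt2\,\big)^2>\frac{1}{24}
\end{align}
The $\mN_B$ commute and add up to $\mN_I$, so the second term is bounded by
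\begin{align} \label{eIV17}
1-G^2\leq\min\big(1,\ \mN_I/(\mu\nu)\big)
\end{align}

\subsubsection{One twist generates the twists of all children}

According to \eq{eIV12} the operator $A$ is an average of $U[u]$ over the rotations
\begin{align} \label{eIV18}
u(z)=\prod_Bc_B\,w\big(2\pi\sigma_B\phi_B(z)\big)\,c_B^{-1} \hspace{1.5cm} c_B\in\text{SU(3)},\ \ \sigma_B=0,\pm1
\end{align}
We show in appendix \ref{B} that for each such $u$ there is a word $v$ in the variable $\theta=2\pi\phi_I(z)$ with
\begin{align} \label{eIV19}
t\leq31000\,k^2\mu \hspace{2cm} \nrm{U[u]-U[v]}\leq\tfrac18
\end{align}
The essential point is that the length is set by the resolution $\ell_{j+1}/\ell_j$ alone. A single word of this length twists all $M$ children independently.

By \eq{eII10} a normalized singlet has $\nrm{(U[u]-1)\Psi}\leq t\,\nrm{(W_I-1)\Psi}+\frac18$. Since $\ev{1-A}$ is the average of $\frac12\nrm{(U[u]-1)\Psi}^2$,
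\begin{align} \label{eIV20}
\ev{1-A}\leq4\,(31000\,k^2\mu)^2\,\Delta_I(\Psi)+\frac{1}{64}
\end{align}
We insert \eq{eIV17} and \eq{eIV20} in \eq{eIV16} and use $\frac1{24}-\frac1{64}>\frac1{40}$. For all singlets this gives
\begin{align} \label{eIV21}
\nrm\Psi^2\leq\mu_{j+1}\,\Delta_I(\Psi)+\big\langle\min(40,\ \mN_I/\nu_{j+1})\big\rangle
\end{align}
where
\begin{align} \label{eIV22}
\mu_{j+1}=\Gamma\mu_j^2 \hspace{1.5cm} \nu_{j+1}=\frac{\mu_j\nu_j}{40} \hspace{1.5cm} \Gamma=160\,(31000\,k^2)^2
\end{align}
In particular \eq{eIV11} holds at level $j+1$, which completes the induction.

\subsubsection{Solution of the recursion}

Let $X=R/\delta$ as in section \ref{sIVA}. From \eq{eIV6} and \eq{eIV22},
\begin{align} \label{eIV23}
X=\prod_{j<J}6\mu_j\equiv X_J(\mu_0) \hspace{1.2cm} \mu_J=\mu_0\,(\Gamma/6)^J\,X \hspace{1.2cm} \nu_J=\frac{X}{9\cdot240^J}
\end{align}
The function $X_J(\mu_0)$ is continuous and increasing, with $X_1(8)=48$ and $X_{J+1}(8)=48\,X_J(64\Gamma)\leq X_J(3072\Gamma)$. Any $X\geq48$ is therefore obtained for some $J\geq1$ and $8\leq\mu_0\leq3072\Gamma$.

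Very few levels are needed, because $X\geq\mu_{J-1}\geq8^{2^{J-1}}$ implies $J\leq1+\log_2\log_8X$. Furthermore $\Gamma\leq C\ln^4(n+3)$. It follows that
\begin{align} \label{eIV24}
\mu_J\leq X\,\mL(n+X) \hspace{1.2cm} \nu_J\geq\frac{X}{2160\,\ln^8X} \hspace{1.2cm} \mL(x)\equiv\exp\big[C(\ln\ln x)^2\big]
\end{align}
The function $\mL(x)$, which we use for $x\geq16$, grows more slowly than any power of $x$.

At the top level the twist is linear in $z$, and \eq{eII9} gives $\Delta_{[0,R]}(\Psi)\leq2\ev h/R^2$. Hence \eq{eIV21} becomes
\begin{align} \label{eIV25}
\nrm\Psi^2\leq\frac{\ev h}{2h_*}+\ev\Omega \hspace{1.5cm} h_*\equiv\frac{R^2}{4\mu_J} \hspace{1.5cm} \Omega\equiv\min(40,\ \mN/\nu_J)
\end{align}
This holds for all $n$, all $X\geq48$ and all singlets $\Psi$.

\subsection{The potential with $n$ gluons \label{sIVE}}

Choose $X=C(n+1)\ln^8(n+16)$, with $C$ so large that $\nu_J\geq2n$. Then $\Omega\leq\frac12$ by \eq{eIV8}, and \eq{eIV25} gives $\ev h\geq h_*\nrm\Psi^2$. The wave function may be concentrated near any gluon positions, and $h$ is continuous in the positions. Thus every singlet eigenvalue of $h$ is at least $h_*$. Together with \eq{eIV2} and \eq{eIV24},
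\begin{align} \label{eIV26}
\frac{1}{\mL(n+16)}\,\frac{\la^2R}{\sqrt{n+1}}\;\leq\;V_n(R)\;\leq\;\frac{C\la^2R}{\sqrt{n+1}}
\end{align}
No arrangement of the gluons, in position or in color, improves on the straight chain by a power of $n$.

\subsection{The static energy \label{sIVF}}

Split a normalized singlet as $\Psi=\Psi_<+\Psi_>$, according to whether the eigenvalue of $h$ is at most $h_*$ or larger. Both parts are singlets. Applying \eq{eIV25} to $\Psi_<=\Psi-\Psi_>$ and using $0\leq\Omega\leq40$,
\begin{align} \label{eIV27}
\tfrac12\nrm{\Psi_<}^2\leq\ev{\Psi_<,\Omega\Psi_<}\leq2\ev{\Psi,\Omega\Psi}+80\,\nrm{\Psi_>}^2
\end{align}
Let $V_*=\la^2\sqrt{h_*/C_F}$, so that $\nrm{\Psi_>}^2\leq\ev V/V_*$. With $\Omega\leq\mN/\nu_J$ and \eq{eIV8} we find
\begin{align} \label{eIV28}
1=\nrm{\Psi_<}^2+\nrm{\Psi_>}^2\leq\frac{4\pi\delta}{\nu_J}\,\ev K+\frac{161}{V_*}\,\ev V
\end{align}
Inserting \eq{eIV24} gives the counterpart of the upper bound \eq{eIV3},
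\begin{align} \label{eIV29}
\ev H\geq\min\Big(\frac{\nu_J}{4\pi\delta},\ \frac{V_*}{161}\Big)\geq\frac{1}{\mL(n+X)}\,\min\Big(\frac{X^2}{R},\ \frac{\la^2R}{\sqrt X}\Big)
\end{align}

We take $X=(\la R)^{4/5}$, which exceeds 48 when $\la R\geq130$. For $n\leq4(\la R)^2$ we may replace $\mL(n+X)$ by $\mL(\la R)$, at the cost of a larger constant $C$. For $n>4(\la R)^2$ the mass gap \eq{eIII5} gives the stronger bound $\ev H\geq2\la^2R$. Hence
\begin{align} \label{eIV30}
\la\,(\la R)^{3/5}\,\exp\big[-C(\ln\ln\la R)^2\big]\;\leq\;E(R)\;\leq\;C\la\,(\la R)^{3/5} \hspace{1.5cm}(\la R\geq130)
\end{align}
This completes the proof of \eq{eI4}.

The valence state is the ground state at short distances. By \eq{eIII5} any state with a gluon has an energy of at least $\la$, so a $q\bar q$ pair has exactly $E(R)=\la^2R$ for $\la R\leq1$. At large distances \eq{eIV26} and \eq{eIV30} show that the lowest energy requires at least $(\la R)^{4/5-o(1)}$ gluons.

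\subsection{Other normalizations of the homogeneous solution \label{sIVG}}

The exponent $3/5$ can be traced to the square root in \eq{eII4}. A normalization $\kappa\propto h^{\gamma-1}$ would make the $g\kappa h$ term equal to
\begin{align} \label{eIV31}
V_\gamma=\la\,(\la^2h/C_F)^\gamma \hspace{2cm} \tfrac12\leq\gamma\leq1
\end{align}
The inequality \eq{eIV25} does not involve $\gamma$. In \eq{eIV3} and \eq{eIV29} the term $\la^2R/\sqrt X$ is replaced by $\la(\la^2R^2/X)^\gamma$, where for the upper bound we use $\ev{h^\gamma}\leq\ev h^\gamma$. Large $n$ are excluded as before, since $V_\gamma\geq V-\la$. With $X=(\la R)^{(1+2\gamma)/(2+\gamma)}$ the lowest energy of $K+V_\gamma$ is found to be
\begin{align} \label{eIV32}
E_\gamma(R)=\la\,(\la R)^{3\gamma/(2+\gamma)+o(1)}
\end{align}
The exponent is 1 only for $\gamma=1$, that is, for a constant $\kappa$. The valence potential is then harmonic, and the volume term in \eq{eII2} depends on the state. Within this family a universal energy density is thus incompatible with an asymptotically linear ground state energy.

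\section{Summary \label{sV}}

We studied the instantaneous potential which follows from the homogeneous solution of Gauss' constraint proposed in \cite{Hoyer18}. Its confining property, previously established for four Fock states, extends to all of them. A charged cluster behind a slab of width $d$ costs an energy proportional to $d$, with a coefficient that can decrease at most logarithmically with the number of partons (section \ref{sIIC}). Only color singlets can move far apart (section \ref{sIID}). The proof depends on the non-abelian nature of color, which allows local rotations to be composed from global ones and a single twist.

The energy of $n$ partons is at least $\la\sqrt n$ (section \ref{sIII}). The lowest order Hamiltonian therefore has a mass gap, and high Fock sectors are heavy. This supports the use of a Fock expansion for hadrons of low mass.

For static quarks we found the exponent of the ground state energy in the full gluon Fock space (section \ref{sIV}). It is $3/5$ for both mesons and baryons, and is attained by gluon chains. The linear potential remains the energy of the valence sector. At large distances that sector lies above many-gluon states, with which it can mix through the \order{g} vertices. An asymptotically linear static energy would thus have to come from terms that are not in the Hamiltonian \eq{eIII1}.

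These results concern the \order{\alpha_s^0} potential of \cite{Hoyer18}, and are not a proof of confinement in full QCD. The energy bounds refer to partons with positive kinetic energies. We have not optimized the constants, so the bounds do not accurately locate the distance at which chains take over. Whether the logarithm in \eq{eI2} and the factors $\mL$ in \eq{eIV26} and \eq{eIV30} can be removed remains open.

\appendix

\section{Derivation of the approximation \eq{eII11} \label{A}}

The construction is the standard completion and factorization of quantum signal processing \cite{LYC,Haah}. It goes back to the factorization of polynomial loops \cite{PS}. We include it in order to fix the constants. Two classical results are used.

\textit{Jackson--Favard theorem} \cite{DL}. Let a real $2\pi$-periodic function have an absolutely continuous $(k-1)$'th derivative, and a $k$'th derivative bounded by $b^k$ almost everywhere. Then it differs by at most $\frac\pi2\,b^k/(N+1)^k$ from some trigonometric polynomial of degree at most $N$. Our bounds on $k$'th derivatives are understood in this sense.

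\textit{Fej\'er--Riesz theorem}. A non-negative trigonometric polynomial of degree at most $2N$ is the squared modulus of a polynomial in $e^{i\theta}$ of degree at most $2N$.

Take $N=\lceil4b\rceil\leq5b$ and $\eta=\pi4^{-k}$. Approximate the real and imaginary parts of $F$, and divide the result by $1+\eta$. This gives a trigonometric polynomial $F_1$ of degree at most $N$, with $|F_1|\leq1$ and $|F_1-F|\leq2\eta$. Apply the Fej\'er--Riesz theorem to $1-|F_1|^2$ and multiply the resulting polynomial by $e^{-iN\theta}$. We get a trigonometric polynomial $F_2$ of degree at most $N$, with $|F_1|^2+|F_2|^2=1$. Then
\begin{align} \label{eA1}
v(\theta)=\begin{pmatrix}F_1&-F_2^*&0\\F_2&F_1^*&0\\0&0&1\end{pmatrix}\in\text{SU(3)}
\end{align}
At points where $|F|=1$,
\begin{align} \label{eA2}
\nrm{v-\diag(F,F^*,1)}^2=|F_1-F|^2+|F_2|^2=2\,\mathrm{Re}\big[(F-F_1)F^*\big]\leq4\eta<2^{4-2k}
\end{align}

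It remains to show that $v$ is a word. With $\zeta=e^{i\theta}$ the matrix $\zeta^Nv=\sum_{j=0}^rv_j\zeta^j$ is a polynomial of degree $r\leq2N$, which is unitary for $|\zeta|=1$. If $r\geq1$ unitarity requires $v_0^\dag v_r=0$. Let $\Pi$ be the orthogonal projector on the range of $v_r$, so that $\Pi v_0=0$ and $(1-\Pi)v_r=0$. Multiplication from the left by $1-\Pi+\zeta^{-1}\Pi$ then gives a unitary polynomial of lower degree.

Continuing in this way we express $\zeta^Nv$ as a product of at most $2N$ factors $1-\Pi+\zeta\Pi$ and a constant unitary matrix. Each factor is a product of at most three in which $\Pi$ has rank one. These have the form
\begin{align} \label{eA3}
c\;\diag(\zeta,1,1)\,c^{-1}=e^{i\theta/3}\,c\,w(\theta)\,c^{-1} \hspace{2cm} c\in\text{SU(3)}
\end{align}
Since $\det v=1$ for all real $\theta$, the overall $\theta$-dependent phase cancels and the constant matrix has unit determinant. Hence $v$ is a word of length at most $6N\leq30b$.

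\section{Derivation of the estimate \eq{eIV19} \label{B}}

We write the rotation \eq{eIV18} as a product of a fixed number of factors to which \eq{eII11} applies.

The variable $\theta=2\pi\phi_I(z)$ is non-decreasing, and linear in $z$ on the middle half of $I$. For $0\leq z\leq R$ the profiles of the children and of the gaps vary only within that half. Each of these profiles $\phi$ is therefore a function of $\theta$, with $\phi(\theta+2\pi)=\phi(\theta)+1$. A child or a gap has the width $2\pi/(6\mu)>1/\mu$ in $\theta$. By \eq{eIV4},
\begin{align} \label{eB1}
|\partial_\theta^{\,j}\phi|\leq(8k\mu)^j \hspace{2cm}(1\leq j\leq k)
\end{align}

Within a child $B$ all factors of \eq{eIV18} except that of $B$ belong to the center. Outside the children and their images all factors do. Consequently
\begin{align} \label{eB2}
u=c(\theta)\,e^{if(\theta)Y}\,c(\theta)^{-1} \hspace{2cm} f=2\pi\sum_B\sigma_B\phi_B
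\end{align}
for any periodic SU(3) function $c(\theta)$ which equals $c_B$ on each $B$.

Every element of SU(3) is a product of three SU(2) matrices, acting on the color pairs (23), (12) and (23). Each of them has three Euler angles. Thus
\begin{align} \label{eB3}
c_B=\prod_{\alpha=1}^9\exp(i\vartheta_{\alpha B}\,\lambda_{(\alpha)}) \hspace{2cm} |\vartheta_{\alpha B}|\leq\pi
\end{align}
where the fixed generators $\lambda_{(\alpha)}$ are conjugate to $\lambda=\diag(1,-1,0)$. We define $c(\theta)$ by replacing $\vartheta_{\alpha B}$ with a function $\vartheta_\alpha(\theta)$. This function equals $\vartheta_{\alpha B}$ on $B$, and vanishes before the first gap and after the last one. Across each gap it interpolates using the profile of that gap. It is then periodic.

Let $\sigma=\sum_B\sigma_B$, so that $|\sigma|\leq M$ and $\vartheta_0=(f-\sigma\theta)/3$ is periodic. With $\lambda'=\diag(1,0,-1)$ we have $3Y=\lambda+\lambda'$, and
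\begin{align} \label{eB4}
e^{ifY}=w(\theta)^\sigma\,e^{i\vartheta_0\lambda}\,e^{i\vartheta_0\lambda'}
\end{align}
Altogether $u$ is a product of $w^\sigma$ and 20 factors, each conjugate by a constant to $\diag(e^{i\vartheta},e^{-i\vartheta},1)$ with a periodic $\vartheta$.

At most one profile varies at any given $\theta$. Hence \eq{eB1} implies $|\vartheta^{(j)}|\leq2\pi(8k\mu)^j\leq(51k\mu)^j$ for $1\leq j\leq k$. The $k$'th derivative of $e^{i\vartheta}$ is a sum over the partitions of $k$ elements. There are at most $k^k$ terms, each bounded by $(51k\mu)^k$. We may thus use \eq{eII11} for each of the 20 factors, with $b=51k^2\mu$.

The product of these words and $w^\sigma$, in the order given by \eq{eB2}, is a word $v$ of length
\begin{align} \label{eB5}
t\leq20\cdot30\cdot51\,k^2\mu+M\leq31000\,k^2\mu
\end{align}
It differs from $u$ by at most $20\cdot2^{2-k}$ for all $\theta$. There are at most $n+3$ partons including the sources, and $2^k\geq2^{11}(n+3)$. According to \eq{eII7},
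\begin{align} \label{eB6}
\nrm{U[u]-U[v]}\leq160\,(n+3)\,2^{-k}<\tfrac18
\end{align}
which is \eq{eIV19}.

\end{document}
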